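\documentclass{amsart}

\usepackage{amsmath, amssymb, paralist, fullpage, microtype, hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ic}{\mathrm{IC}}
\newcommand{\Dm}{D^b\mathrm{MHM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\title{A local criterion for tensor products of intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

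\begin{document}
\begin{abstract}
For a complete variety stratified by affine spaces, or by any varieties with pure cohomology, we determine exactly when hypercohomology commutes with tensor products of intersection cohomology sheaves. The criterion concerns the weights on the links of the strata. It requires neither smoothness nor a torus action, and it is the same in equivariant cohomology. We recover a theorem of Bapat, and show that its contraction hypothesis is not necessary, but cannot simply be omitted.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Let $X$ be a connected complete complex variety, possibly singular or reducible, with a \emph{stratification} $X=\coprod_w X_w$. By this we mean a finite partition into smooth connected locally closed subvarieties $j_w\colon X_w\hookrightarrow X$ with two properties. Each closure $\overline{X_w}$ is a union of strata, and for each local system $\cL$ on $X_w$, the cohomology sheaves of $j_{w*}\cL$ are locally constant along the strata. Every Whitney stratification has these properties. All functors on sheaves are derived, and coefficients are rational unless stated otherwise.

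Write $\ic_w$ for the intersection complex of $\overline{X_w}$, regarded as a complex on $X$ and shifted so that $\ic_w|_{X_w}=\bbQ_{X_w}$. Put $H=H^\bullet(X)$ and $H^\bullet(F)=H^\bullet(X,F)$. We study the cup product
\begin{equation}
\label{eq:cup}
H^\bullet(F_1)\otimes_H\cdots\otimes_H H^\bullet(F_m)\to H^\bullet(F_1\otimes\cdots\otimes F_m).
\end{equation}
Bapat \cite{bapat} proved that \eqref{eq:cup} is an isomorphism for $F_j=\ic_{w_j}$ in the following situation. The variety $X$ is smooth and projective, a torus acts on it with isolated fixed points, the strata are Bia\l{}ynicki-Birula cells, and each fixed point has a neighbourhood that some cocharacter contracts to it. We call the last condition the \emph{contraction hypothesis}. Of these hypotheses we retain only the stratification and the following consequence.

\begin{assumption}
\label{assum:pure}
For all $w$ and $k$, the mixed Hodge structure $H^k(X_w)$ is pure of weight $k$.
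\end{assumption}

This holds for affine spaces and for affine bundles over smooth projective varieties. For $x\in X$, let the \emph{link} $L_{x,w}$ be the intersection of $X_w$ with a small ball around $x$. Its cohomology is that of the stalk $(j_{w*}\bbQ)_x$, so it has a mixed Hodge structure. We denote weight filtrations by $W_\bullet$.

\subsection{Main results}
The first theorem gives necessary and sufficient conditions for the conclusion of Bapat's theorem.

\begin{theorem}
\label{thm:main}
Under Assumption \ref{assum:pure}, the following are equivalent.
\begin{enumerate}[(a)]
\item The map \eqref{eq:cup} is an isomorphism for every tuple $(\ic_{w_1},\ldots,\ic_{w_m})$.
\item The map \eqref{eq:cup} is surjective for every such tuple.
\item The map \eqref{eq:cup} is an isomorphism whenever each $F_j$ is either some $\ic_w$ or the constant sheaf on a closed union of strata.
\item For all $w$ and $x$, the restriction $H^\bullet(\ic_w)\to H^\bullet(\ic_{w,x})$ to the stalk is surjective.
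\item For all $w$, $x$ and $k$, the image of $H^k(X_w)$ in $H^k(L_{x,w})$ equals $W_kH^k(L_{x,w})$.
\item For all $w$, $x$ and $k$, the image of $H^k(X_w)$ in $H^k(L_{x,w})$ contains the image of $H^k(\ic_{w,x})$.
\end{enumerate}
In (d), (e) and (f) it suffices to test one point $x$ in each stratum. Moreover, for an arbitrary stratification, condition (c) implies Assumption \ref{assum:pure}.
\end{theorem}

Thus for any stratification, (c) holds if and only if Assumption \ref{assum:pure} and (e) both hold. When the strata are affine spaces, (f) shows that the validity of (a) depends only on the local topology of the stratification, and (e) becomes:
\begin{equation}
\label{eq:link}
\text{every nonempty $L_{x,w}$ is connected, and $W_kH^k(L_{x,w})=0$ for all $k>0$.}
\end{equation}

For cell decompositions we can say more, and we need not assume a stratification. An \emph{affine paving} is a chain of closed subvarieties $\emptyset=Y_{-1}\subset Y_0\subset\cdots\subset Y_N=X$ whose successive differences, the cells, are affine spaces. We again denote the cells by $X_w$.

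\begin{theorem}
\label{thm:cells}
Let $X$ be a connected complete variety with an affine paving.
\begin{enumerate}[(i)]
\item The map \eqref{eq:cup} is an isomorphism for all tuples drawn from the $\ic_w$ and the $\bbQ_{Y_n}$ if and only if the cells form a stratification satisfying \eqref{eq:link}.
\item Suppose that the cells form a stratification, and consider the maps
\begin{equation}
\label{eq:ext}
\Ext^\bullet(\ic_v,\ic_w)\to\Hom^\bullet_H(H^\bullet(\ic_v),H^\bullet(\ic_w)).
\end{equation}
Then \eqref{eq:link} holds if and only if all these maps are bijective, and if and only if those with $v=w$ are injective.
\end{enumerate}
\end{theorem}

An action of $\bbC^*$ makes the links easy to compute. Part (i) of the next statement contains Bapat's theorem.

\begin{corollary}\mbox{}
\label{cor:actions}
\begin{enumerate}[(i)]
\item Suppose that Assumption \ref{assum:pure} holds. Suppose also that each stratum contains a point $x$ with an affine open neighbourhood $V\subset X$, and that some $\bbC^*$-action on $V$ preserves every $V\cap X_w$ and contracts $V$ to $x$. Then (a)--(f) hold.
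\item Let $\bbC^*$ act on a smooth projective variety $X$, with arbitrary fixed locus. Suppose that the attracting sets $X_w$ of the fixed components form a Whitney stratification. For a fixed point $x$, put $X_x^-=\{z\mid \lim_{t\to\infty}t\cdot z=x\}$. Then (a)--(f) hold if and only if $H^k(X_w)\to W_kH^k(X_w\cap X_x^-)$ is surjective for all $w$, $k$ and all fixed points $x$.
\end{enumerate}
\end{corollary}

The same criterion governs equivariant cohomology, for any connected group.

\begin{theorem}
\label{thm:equivariant}
Suppose that Assumption \ref{assum:pure} holds, and that a connected linear algebraic group $G$ acts on $X$ preserving the strata. Put $H_G=H_G^\bullet(X)$. Then (a)--(f) hold if and only if
\[
H_G^\bullet(\ic_{w_1})\otimes_{H_G}\cdots\otimes_{H_G}H_G^\bullet(\ic_{w_m})\to H_G^\bullet(\ic_{w_1}\otimes\cdots\otimes\ic_{w_m})
\]
is an isomorphism for every tuple $(w_1,\ldots,w_m)$.
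\end{theorem}

\begin{remark}
The map \eqref{eq:ext} is dual to the case $m=2$ of \eqref{eq:cup}. Its bijectivity is due to Soergel \cite{soergel} for flag varieties, and to Ginzburg \cite{ginsburg} in the setting later used by Bapat. There are versions for equivariant cohomology \cite{by} and for parity sheaves on Kac--Moody flag varieties \cite{ar}. The closest recent result is \cite[Section 1.1]{ginzburg25}, which treats equivariant $\Ext$ groups on possibly singular projective varieties with a torus action, affine strata and local contractions. It allows the second argument to be only $!$-pure, a direction that we do not pursue. All of these works give sufficient conditions. The usefulness of (d) is known from \cite{ginsburg} and \cite[Section 3.4]{bgs}, and our proof that (d) implies (c) adapts the induction of \cite{ginsburg,bapat} to strata that need not be cells. The main new points are the converse statements, the local criteria and the examples.
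\end{remark}

Section \ref{sec:setup} collects the facts that we use. Theorems \ref{thm:main} and \ref{thm:cells} and Corollary \ref{cor:actions} are proved in Sections \ref{sec:iso}--\ref{sec:converse}, and Theorem \ref{thm:equivariant} in Section \ref{sec:equivariant}. Section \ref{sec:coefficients} treats integral and modular coefficients. Section \ref{sec:examples} shows that the contraction hypothesis is not necessary, and that Bapat's theorem is false if it is omitted.

\section{Setup}
\label{sec:setup}
Fix closed subvarieties $\emptyset=Y_{-1}\subset Y_0\subset\cdots\subset Y_N=X$ such that the sets $U_n=Y_n\setminus Y_{n-1}$ are the strata, or the cells of the given paving. Each complex $F$ has a long exact sequence
\begin{equation}
\label{eq:les}
\cdots\to H_c^k(U_n,F)\to H^k(Y_n,F)\to H^k(Y_{n-1},F)\to\cdots.
\end{equation}
Call the filtration \emph{perfect} if every restriction $H\to H^\bullet(Y_n)$ is surjective. An affine paving is perfect with any coefficients, by parity. Under Assumption \ref{assum:pure} the filtration is perfect over $\bbQ$. Indeed, $H_c^k(U_n)$ is pure of weight $k$ by Poincar\'e duality, so by induction the connecting maps for $F=\bbQ_X$ vanish and $H^k(Y_n)$ is pure of weight $k$.

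For a stratification, write $d_w=\dim X_w$, and $v<w$ if $X_v\subset\overline{X_w}\setminus X_w$. For a graded module $V$, write $V_U$ for the constant complex $\bigoplus_k V^k_U[-k]$ on $U$. We omit Koszul signs.

We use the following properties of Saito's categories $\Dm(S)$ of mixed Hodge modules \cite[Section 4]{saito}. On a point, having weights $\le0$ (or $\ge0$) means that $H^k$ has weights $\le k$ (or $\ge k$) for every $k$. The word \emph{pure} will mean that both bounds hold. The functors $W_k$ and $\Gr^W_k$ are exact on mixed Hodge structures.
\begin{enumerate}[(W1)]
\item The functors $f^*$, $f_!$ and $\otimes$ preserve weights $\le 0$, and $f_*$ and $f^!$ preserve weights $\ge0$. The complex $\ic_w$ is pure, and $\bbD\ic_w\cong\ic_w(d_w)[2d_w]$. In particular $H^\bullet(\ic_w)$ is pure, and it is polarizable.
\item An object has weights $\le0$ if and only if all its stalks do. There are no nonzero morphisms from an object of weights $\le0$ to an object of weights $\ge1$.
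\item If $S$ is smooth and the cohomology sheaves of an object are locally constant, then they underlie graded-polarizable variations of mixed Hodge structure.
\item If $F$ has weights $\ge0$ and $O\subset S$ is Zariski open, then $W_kH^k(S,F)\to W_kH^k(O,F)$ is surjective.
\end{enumerate}
The last property follows from the first, because $H^{k+1}_{S\setminus O}(S,F)$ has weights $\ge k+1$.

We also use the \emph{contraction lemma} (see \cite{springer} and \cite[Section 2]{fw}). If $\bbC^*$ contracts an affine variety $V$ to a point $x$, and $F$ is an equivariant complex with any coefficients, then $H^\bullet(V,F)\to H^\bullet(F_x)$ is an isomorphism.

Finally, let $F=\ic_w$ and let $x$ be a point of a stratum $U$. By polarizability, the kernel of $H^\bullet(F)\to H^\bullet(F_x)$ has a complement $V$ that is a graded Hodge substructure. Since $R\Gamma(X,F)$ is pure, it is the direct sum of its shifted cohomology objects. Adjunction therefore gives a morphism
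\begin{equation}
\label{eq:phi}
\phi\colon V_U\to F|_U\quad\text{in }\Dm(U),\qquad\text{with $V_U$ pure}.
\end{equation}
It is injective on cohomology at $x$. Since $U$ is connected and the cohomology sheaves are local systems, it is injective on cohomology at every point.

\section{Proof of the isomorphism}
\label{sec:iso}
In this section the coefficient ring $R$ is a field or $\bbZ$, and the filtration is perfect over $R$. Call a bounded complex $F$ \emph{adapted} if its cohomology sheaves are locally constant on each $U_n$, with free stalks of finite rank. Say that $F$ is \emph{generated} on a subset $S$ if $H^\bullet(X,F)\to H^\bullet(F_x)$ is surjective for all $x\in S$. By the K\"unneth formula for stalks, the adapted complexes generated on $S$ are closed under tensor products.

\begin{proposition}
\label{prop:iso}
If $F_1,\ldots,F_m$ are adapted and generated on $Y_n$, then the cup product
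\[
H^\bullet(Y_n,F_1)\otimes_H\cdots\otimes_HH^\bullet(Y_n,F_m)\to H^\bullet(Y_n,F_1\otimes\cdots\otimes F_m)
\]
is an isomorphism.
\end{proposition}

The constant sheaf on a closed union of strata is generated by its unit section. So the case $n=N$ shows that (d) implies (c) in Theorem \ref{thm:main}. Clearly (c) implies (a), and (a) implies (b). The proposition rests on the next lemma.

\begin{lemma}
\label{lem:generated}
Let $F$ be adapted.
\begin{enumerate}[(i)]
\item Suppose that $F$ is generated at one point $x\in U_n$, and choose a graded submodule $V\subset H^\bullet(F)$ mapping isomorphically onto $H^\bullet(F_x)$. Then $V_{U_n}\to F|_{U_n}$ is an isomorphism. Hence $F$ is generated on $U_n$, and multiplication gives $H_c^\bullet(U_n)\otimes_R V\cong H_c^\bullet(U_n,F)$.
\item If $F$ is generated on $Y_n$, then $H^\bullet(F)\to H^\bullet(Y_n,F)$ is surjective. Hence the sequences \eqref{eq:les} with index at most $n+1$ break into short exact sequences.
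\end{enumerate}
\end{lemma}
\begin{proof}
A homogeneous basis of $V$ defines the morphism in (i). Its cone has locally constant cohomology on the connected set $U_n$ and vanishes at $x$, so it is zero.

We prove (ii) by induction on $n$. Since $H^\bullet(F)$ surjects onto $H^\bullet(Y_{n-1},F)$, it suffices to lift the image of $H_c^\bullet(U_n,F)$ in $H^\bullet(Y_n,F)$. By (i) this image lies in $H^\bullet(Y_n)\cdot V$, and all classes in $H^\bullet(Y_n)$ lift to $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
By induction on $m$ it suffices to treat two complexes $F$ and $F'$. Put $M_n=H^\bullet(Y_n,F)$ and $M'_n=H^\bullet(Y_n,F')$, and let $\mu_n$ be the cup product on $M_n\otimes_HM'_n$. We use induction on $n$, the case $n=-1$ being trivial. Put $U=U_n$, and let $J$ be the kernel of the surjection
\[
M_n\otimes_HM'_n\to M_{n-1}\otimes_HM'_{n-1}.
\]
By Lemma \ref{lem:generated}(ii) for $F\otimes F'$ and the five lemma, it suffices to show that $\mu_n$ maps $J$ isomorphically onto $H_c^\bullet(U,F\otimes F')$.

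Choose $V$ and $V'$ for $F$ and $F'$ as in Lemma \ref{lem:generated}(i). Each class $c\in H_c^\bullet(U)\subset H^\bullet(Y_n)$ lifts to $H$, so it can be moved across the tensor sign. Define
\[
\theta\colon V\otimes_R H_c^\bullet(U)\otimes_R V'\to J,\qquad v\otimes c\otimes v'\mapsto vc\otimes v'=v\otimes cv'.
\]
By right exactness, $J$ is spanned by the tensors $vc\otimes b$ with $b\in M'_n$ and the tensors $a\otimes cv'$ with $a\in M_n$. Now $vc\otimes b=v\otimes cb$, and $cb$ lies in $H_c^\bullet(U,F')=H_c^\bullet(U)\cdot V'$. So tensors of the first kind lie in the image of $\theta$, and by symmetry so do those of the second kind. Thus $\theta$ is surjective.

Lemma \ref{lem:generated}(i), applied to $F\otimes F'$ and $V\otimes_R V'$, says that $\mu_n\theta$ is an isomorphism onto $H_c^\bullet(U,F\otimes F')$. Hence so is $\mu_n|_J$.
\end{proof}

\section{Proof of the local criterion}
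\label{sec:local}
We return to rational coefficients and impose Assumption \ref{assum:pure}. We show that (d), (e) and (f) are equivalent.

Put $\nabla_w=j_{w*}\bbQ$. For $x\in X$, let $\cC_x$ be the class of objects $K\in\Dm(X)$ such that both $K$ and $R\Gamma_c(X\setminus\{x\},K)$ have weights $\ge0$. This class is closed under extensions, under the shift $[1]$, and under tensoring with pure graded Hodge structures.

\begin{lemma}
\label{lem:class}
An object $K$ of weights $\ge0$ lies in $\cC_x$ if and only if $W_kH^k(K)\to W_kH^k(K_x)$ is surjective for every $k$.
\end{lemma}
\begin{proof}
Since $X$ is complete, there is an exact sequence
\[
W_kH^k(K)\to W_kH^k(K_x)\to W_kH_c^{k+1}(X\setminus\{x\},K)\to W_kH^{k+1}(K).
\]
The last term is zero by (W1).
\end{proof}

The stalks of $\ic_w$ have weights $\le0$. So (d) says that $\ic_w\in\cC_x$ for all $w$ and $x$, while (e) says that $\nabla_w\in\cC_x$ for all $w$ and $x$. The same bound on the stalks shows that (e) at a point $x$ implies (f) at $x$. Part (ii) of the next lemma shows that (d) implies (e).

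\begin{lemma}\mbox{}
\label{lem:costandard}
\begin{enumerate}[(i)]
\item If $\ic_w$ is generated on $X_u$, then $j_{u*}j_u^!\ic_w\cong V'\otimes\nabla_u$ for a pure graded Hodge structure $V'$.
\item If $\ic_u$ is generated on $X$ for every $u\le w$, then $\nabla_w\in\cC_x$ for every $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the morphism \eqref{eq:phi} for $U=X_u$ is an isomorphism. By Verdier duality, $j_u^!\ic_w$ is constant with fibre $V'=V^\vee(d_u-d_w)[2d_u-2d_w]$, which is pure.

For (ii), use induction on $w$. Let $i$ be the inclusion of $\overline{X_w}\setminus X_w$, and consider the triangle
\[
\ic_w\to\nabla_w\to i_*i^!\ic_w[1].
\]
The object $i_*i^!\ic_w$ is an iterated extension of the $j_{u*}j_u^!\ic_w$ with $u<w$. It lies in $\cC_x$ by (i) and the induction hypothesis. Since $\ic_w\in\cC_x$, we get $\nabla_w\in\cC_x$.
\end{proof}

\begin{lemma}
If (f) holds at one point of each stratum, then (d) holds.
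\end{lemma}
\begin{proof}
We show by induction on $w$ that $F=\ic_w$ is generated on $X$. By the induction hypothesis and Lemma \ref{lem:costandard}(ii), we have $\nabla_u\in\cC_x$ for all $u<w$ and all $x$. Suppose that $v$ is maximal such that $F$ is not generated on $X_v$. Then $v<w$. Choose $x\in X_v$ at which (f) holds.

Let $j$ be the inclusion of the open set $O=\bigcup_{u>v}X_u$, and put $K=j_*j^*F$. There is a triangle $K'\to K\to\nabla_w$, where $K'$ is an iterated extension of the $j_{u*}j_u^!F$ with $v<u<w$. By the maximality of $v$ and Lemma \ref{lem:costandard}(i), we have $K'\in\cC_x$.

The stratum $X_v$ is closed in the open set $O\cup X_v$, so there is a triangle $(j_v^!F)_x\to F_x\to K_x$. By the support conditions for intersection complexes, the first term has cohomology in degrees $>d_w-d_v$, and the second in degrees $<d_w-d_v$. Hence $H^\bullet(F_x)\to H^\bullet(K_x)$ is injective.

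Let $s\in H^k(F_x)$. By (f), its image in $H^k(L_{x,w})$ comes from $H^k(X_w)$, and hence from $H^k(F)$ by (W4). After subtracting the germ of a global class, we may assume that this image is zero. The image $\bar s$ of $s$ in $H^k(K_x)$ lies in $W_k$, so it comes from $W_kH^k(K'_x)$. By Lemma \ref{lem:class} it comes from $W_kH^k(K')$. Therefore $\bar s$ is the germ of a class in $W_kH^k(K)=W_kH^k(O,F)$. By (W4), that class extends to some $a\in H^k(F)$, and $a_x=s$ by the injectivity above.

So $F$ is generated at $x$, and hence on $X_v$ by Lemma \ref{lem:generated}(i). This contradicts the choice of $v$.
\end{proof}

\section{Proof of the converse}
\label{sec:converse}
We now deduce generation from surjectivity of the cup product. The first lemma does not involve the stratification.

\begin{lemma}
\label{lem:nonzero}
If $S$ is a variety and $K\in\Dm(S)$ is nonzero, then $H_c^\bullet(S,K\otimes K)\ne0$.
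\end{lemma}
\begin{proof}
Filter $S$ by closed subvarieties $Z_l$ such that each $S_l=Z_l\setminus Z_{l-1}$ is smooth and connected, and $K|_{S_l}$ has locally constant cohomology. Let $q_l$ be the top degree of $K|_{S_l}$, with $q_l=-\infty$ if this complex is zero. Then $H^k_c(S_l,K\otimes K)=0$ for $k>2(\dim S_l+q_l)$. Let $e$ be the maximum of $\dim S_l+q_l$, and let $n$ be the first index attaining it.

Let $\cL$ be the top cohomology sheaf of $K|_{S_n}$. The group
\[
H_c^{2e}(S_n,K\otimes K)=H_c^{2\dim S_n}(S_n,\cL\otimes\cL)
\]
is dual to the space of flat bilinear forms on $\cL$. It is nonzero, because the top weight quotient of $\cL$ is polarizable by (W3). By the choice of $e$ and $n$, both $H_c^{2e-1}(Z_{n-1},K\otimes K)$ and $H_c^{2e+1}(S\setminus Z_n,K\otimes K)$ vanish. Thus we have
\[
H_c^{2e}(S_n,K\otimes K)\hookrightarrow H_c^{2e}(Z_n,K\otimes K)\twoheadleftarrow H_c^{2e}(S,K\otimes K).\qedhere
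\]
\end{proof}

A similar doubling of an extremal degree occurs for stratified algebras with duality in \cite{mo}.

A smooth variety is diffeomorphic to the interior of a compact manifold with boundary. So it has a finite cover by contractible open sets, as required in the next lemma.

\begin{lemma}
\label{lem:converse}
Suppose that Assumption \ref{assum:pure} holds. Let $F$ be one of the $\ic_w$, and let $E$ be an adapted complex with $E|_{U_n}\cong\bbQ_{U_n}$. Suppose that $E$ and $F$ are generated on $Y_{n-1}$. Let $U_n$ be covered by $r$ contractible open sets, and let $m>r$ be even. If
\[
H^\bullet(E)\otimes H^\bullet(F)^{\otimes m}\to H^\bullet(Y_n,E\otimes F^{\otimes m})
\]
is surjective, then $F$ is generated on $U_n$.
\end{lemma}
\begin{proof}
Put $U=U_n$, $F_0=E$, $F_1=\cdots=F_m=F$ and $P=E\otimes F^{\otimes m}$. Let $M_j$ be the image of $H^\bullet(F_j)$ in $H^\bullet(Y_n,F_j)$. By Lemma \ref{lem:generated}(ii), it surjects onto $H^\bullet(Y_{n-1},F_j)$, with kernel $N_j\subset H_c^\bullet(U,F_j)$. By the same lemma, $H_c^\bullet(U,P)$ injects into $H^\bullet(Y_n,P)$.

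By hypothesis, any class in $H_c^\bullet(U,P)$ has a preimage in $M_0\otimes_H\cdots\otimes_HM_m$. By Proposition \ref{prop:iso} for $Y_{n-1}$, this preimage vanishes in the tensor product of the $M_j/N_j$. So it is a sum of tensors, each having a factor in some $N_j$. It follows that $H_c^\bullet(U,P)=H_c^\bullet(U,F^{\otimes m})$ is spanned by products in which one factor has compact support and at least $m-1$ other factors are restrictions of classes in $H^\bullet(F)$.

Fix $x\in U$, and let $K$ be the cone of the morphism $\phi$ in \eqref{eq:phi}. We must show that $K=0$. The stalk cohomology of $K$ is a quotient of that of $F$, so $K$ has weights $\le0$. By (W2) the connecting morphism $K\to V_U[1]$ is zero. Hence the morphism $p\colon F|_U\to K$ has a section.

Let $a\in H^\bullet(F)$. By the choice of $V$, the class $p(a)\in H^\bullet(U,K)$ has zero germ at $x$. Its germs form a section of a local system, so they all vanish. Hence $p(a)$ vanishes on each contractible open set $O\subset U$, and lifts to cohomology with supports in $U\setminus O$. Using the given cover, we see that any product of $r$ such classes is zero.

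Since $m-1\ge r$, the map $H_c^\bullet(U,F^{\otimes m})\to H_c^\bullet(U,K^{\otimes m})$ is zero. It is also surjective, because $p$ has a section. Lemma \ref{lem:nonzero} now gives $K^{\otimes m/2}=0$, and so $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the equivalence, it remains to show that (b) implies (d). If (d) fails, let $n$ be minimal such that some $F=\ic_w$ is not generated on $U_n$. Write $U_n=X_v$ and take $E=\ic_v$. The complex $E\otimes F^{\otimes m}$ is supported on $Y_n$, so (b) supplies the hypothesis of Lemma \ref{lem:converse}. This is a contradiction.

Now assume (c) for an arbitrary stratification. Fix $w$, put $Y=\overline{X_w}\setminus X_w$ and $B=H^\bullet(Y)$, and let $C$ be the cokernel of $H\to B$. By (c), the multiplication $B\otimes_HB\to B$ is bijective, and hence so is its section $H\otimes_HB\to B\otimes_HB$. Thus $C\otimes_HB=0$, and so $C\otimes_HC=0$. The latter surjects onto $(C/H^{>0}C)^{\otimes2}$, so $C=0$ by Nakayama's lemma.

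Applying (c) again, we find that
\[
H^\bullet(\ic_w)\to H^\bullet(\ic_w)\otimes_HB\cong H^\bullet(Y,\ic_w)
\]
is surjective. Hence $H_c^\bullet(X_w)$ injects into $H^\bullet(\ic_w)$ and is pure. Assumption \ref{assum:pure} follows by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}(i)]
The conditions are sufficient by Theorem \ref{thm:main}. For necessity, let $F=\ic_w$, $M=H^\bullet(F)$ and $I_n=\ker(H\to H^\bullet(Y_n))$. The isomorphisms for $(F,\bbQ_{Y_n})$ and $(F,F,\bbQ_{Y_n})$ read
\[
H^\bullet(Y_n,F)=M/I_nM,\qquad H^\bullet(Y_n,F\otimes F)=(M\otimes_HM)/I_n(M\otimes_HM).
\]
In particular, the sequences \eqref{eq:les} for $F$ and $F\otimes F$ break into short exact sequences. Put $U=U_n$, and let $c$ span $H_c^\bullet(U)=I_{n-1}/I_n$. We obtain
\[
H_c^\bullet(U,F)=c\cdot M,\qquad H_c^\bullet(U,F\otimes F)=c\cdot M\cdot M.
\]

Choose a graded subspace $V\subset M$ that $c$ maps isomorphically onto $H_c^\bullet(U,F)$. The resulting morphism $\psi\colon V_U\to F|_U$ is an isomorphism on $H_c^\bullet$. Let $\sigma$ be the map from $U$ to a point, and let $K\in\Dm(U)$ be the fibre of the unit $\eta\colon F|_U\to\sigma^!\sigma_!(F|_U)$. Since $U$ is an affine space, the unit is an isomorphism on constant complexes. By naturality, $\eta\psi$ is an isomorphism. So $F|_U\cong V_U\oplus K$ as complexes of sheaves, and $H_c^\bullet(U,K)=0$.

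Let $p$ be the projection onto $K$. Then $H_c^\bullet(U,K\otimes K)$ is spanned by the classes $(c\cdot p(a))\cdot p(b)$ with $a,b\in M$. These vanish, since $c\cdot p(a)\in H_c^\bullet(U,K)$. By Lemma \ref{lem:nonzero} we have $K=0$. Thus every $\ic_w$ is constant along the cells and satisfies (d).

The stalks of $\ic_w$ are nonzero exactly on $\overline{X_w}$, so this closure is a union of cells. By induction on supports, the $\ic_w$ generate the triangulated category of complexes with constant cohomology along the cells. This category is therefore stable under $\bbD$. It contains $j_{w!}\bbQ$, and hence $j_{w*}\bbQ$. So the cells form a stratification, and \eqref{eq:link} follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}(ii)]
Verdier duality and tensor-hom adjunction give
\[
\Ext^\bullet(F,\bbD F')=H^\bullet(F\otimes F')^\vee,\qquad
\Hom^\bullet_H(H^\bullet(F),H^\bullet(\bbD F'))=(H^\bullet(F)\otimes_HH^\bullet(F'))^\vee.
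\]
Under these identifications, \eqref{eq:ext} is the transpose of the cup product, up to a shift. So \eqref{eq:link} implies that \eqref{eq:ext} is bijective. It remains to show that $F=\ic_w$ is generated on $X$ whenever $H^\bullet(F)\otimes H^\bullet(F)\to H^\bullet(P)$ is surjective, where $P=F\otimes F$.

For a graded mixed Hodge structure $A$, let $\delta(A)$ be the largest value of $k-i$ with $\Gr_i^WA^k\ne0$, and set $\delta(0)=-\infty$. Choose $x_l\in U_l$ and put $\delta_l=\delta(H^\bullet(F_{x_l}))$. If $d=\dim U_l$, then $H_c^k(U_l,P)\cong H^{k-2d}(P_{x_l})(-d)$. Hence $\delta(H_c^\bullet(U_l,P))=2\delta_l$.

Let $e\ge0$ be the maximum of the $\delta_l$, and let $n$ be the first index attaining it. Choose $k$ such that $\Gr_i^WH_c^k(U_n,P)\ne0$ for $i=k-2e$. We have $\delta(H^\bullet(Y_{n-1},P))\le2e-2$ and $\delta(H_c^\bullet(X\setminus Y_n,P))\le2e$. So $\Gr_i^W$ vanishes on $H^{k-1}(Y_{n-1},P)$ and on $H_c^{k+1}(X\setminus Y_n,P)$, which gives
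\[
\Gr_i^WH_c^k(U_n,P)\hookrightarrow\Gr_i^WH^k(Y_n,P)\twoheadleftarrow\Gr_i^WH^k(P).
\]
But $H^\bullet(P)$ is pure, being a quotient of $H^\bullet(F)\otimes H^\bullet(F)$. Hence $e=0$.

It follows that every $H_c^\bullet(U_l,P)$ is pure. So the connecting maps in \eqref{eq:les} for $P$ vanish, and $H^\bullet(P)\to H^\bullet(Y_l,P)$ is surjective for all $l$. Now Lemma \ref{lem:converse}, with $E=\bbQ_X$, $r=1$ and $m=2$, shows by induction on $l$ that $F$ is generated on $Y_l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:actions}]
In (i), the contraction lemma for $\nabla_w|_V$ identifies $H^\bullet(L_{x,w})$ with $H^\bullet(V\cap X_w)$ as a mixed Hodge structure. Since $V\cap X_w$ is open in $X_w$, condition (e) at $x$ follows from (W4).

In (ii), each $X_w$ is an affine bundle over a smooth projective variety, so Assumption \ref{assum:pure} holds. Also $X_x^-$ is an affine space, transverse at $x$ to the stratum through $x$ \cite{bb}. By Whitney's condition it is transverse to all strata near $x$, and by the action it is transverse everywhere. Its inclusion is therefore normally nonsingular \cite[Part I, 1.11]{gm}, so base change identifies $\nabla_w|_{X_x^-}$ with the direct image of the constant sheaf on $X_w\cap X_x^-$. The contraction lemma gives $H^\bullet(L_{x,w})\cong H^\bullet(X_w\cap X_x^-)$, compatibly with weights and with the maps from $H^\bullet(X_w)$. Since each stratum contains a fixed point, the stated condition is (e).
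\end{proof}

\section{The case of equivariant cohomology}
\label{sec:equivariant}
We prove Theorem \ref{thm:equivariant}. Let $T\subset G$ be a maximal torus, and put $A=H^\bullet(BT)$. The ring $A$ is free over $H^\bullet(BG)$, and the Leray--Hirsch theorem for $G/T$ gives $H_T^\bullet(P)=A\otimes_{H^\bullet(BG)}H_G^\bullet(P)$ for each equivariant complex $P$. The cup product for $T$ is thus a faithfully flat base change of the one for $G$, and we may assume that $G=T$.

Approximate $ET\to BT$ by the usual torsors $E_l\to(\bbP^l)^{\dim T}$. On $E_l\times_TX$, the complex $\ic_w$ corresponds to the intersection complex of $E_l\times_T\overline{X_w}$. So if $P$ is a tensor product of complexes $\ic_w$, possibly the empty product $\bbQ_X$, then
\[
E_2^{p,q}=A^p\otimes H^q(P)\Longrightarrow H_T^{p+q}(P)
\]
is a spectral sequence of mixed Hodge structures.

\begin{lemma}
\label{lem:formal}
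If one of $H^\bullet(P)$ and $H_T^\bullet(P)$ is pure, then both are. In that case $H_T^\bullet(P)$ is free over $A$, and $H_T^\bullet(P)\otimes_A\bbQ=H^\bullet(P)$.
\end{lemma}
\begin{proof}
If $H^\bullet(P)$ is pure, then the spectral sequence degenerates, which gives all the assertions. Otherwise, since $H^\bullet(P)$ has weights $\le0$, there is a least $q$ with $W_{q-1}H^q(P)\ne0$. No nonzero differential enters the position $(0,q)$, and the differentials leaving it have targets that are pure of weight $q+1$. So $W_{q-1}H^q(P)$ survives, and $H_T^q(P)$ is not pure of weight $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
Lemma \ref{lem:formal} applies to $\bbQ_X$ and to each $\ic_w$. Fix a tuple, and let $P$ be its tensor product. If either the ordinary or the equivariant cup product is an isomorphism, then its target is pure, so the lemma applies to $P$ too. The ordinary cup product is then obtained from the equivariant one by applying $-\otimes_A\bbQ$. The equivariant map has a free target, and all modules are graded and bounded below. By the graded Nakayama lemma, one map is an isomorphism if and only if the other is.
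\end{proof}

\section{Integral and modular coefficients}
\label{sec:coefficients}
Proposition \ref{prop:iso} does not use weights, so it also applies when $R$ is $\bbZ$ or an arbitrary field.

\begin{proposition}
\label{prop:coefficients}
Let a torus $T$ act on a projective variety $X$ with an affine paving. Suppose that each cell contains a point $x$ with an affine open neighbourhood $V$ that some cocharacter preserves and contracts to $x$. Let $\pi_j\colon Z_j\to X$ be equivariant morphisms from smooth projective varieties, and let $F_j$ be an adapted direct summand of $\pi_{j*}R$. Then \eqref{eq:cup} is an isomorphism over $R$.
\end{proposition}
\begin{proof}
Fix $x$, its cocharacter, and one of the morphisms $\pi\colon Z\to X$. By Lemma \ref{lem:generated}(i) and Proposition \ref{prop:iso}, it suffices to show that $\pi_*R$ is generated at $x$. Put $O=\pi^{-1}(V)$. By the contraction lemma and Poincar\'e duality, we must show that $H_\bullet(Z)\to H_\bullet^{BM}(O)$ is surjective. This is a standard argument (compare \cite{fw}), which we include for completeness.

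By \cite{bb,bb2}, there is a filtration of $Z$ by closed subvarieties $Z^l$ whose differences $S_l$ are the attracting sets of the fixed components $C_l$. Each $S_l$ is an affine bundle over $C_l$. The set $O$ is the union of those $S_l$ for which $\pi(C_l)=\{x\}$.

Choose a smooth projective compactification $\widetilde S$ of $S_l$ to which the maps $S_l\to Z^l$ and $S_l\to C_l$ extend. The second map shows that $H^\bullet(\widetilde S)\to H^\bullet(S_l)$ is surjective, so $H_\bullet(\widetilde S)\to H^{BM}_\bullet(S_l)$ is surjective. The preimage of $S_l$ under the first map is $S_l$, so this surjection factors through $H_\bullet(Z^l)$.

We claim that $H_\bullet(Z^l)\to H^{BM}_\bullet(Z^l\cap O)$ is surjective for every $l$. If $S_l\cap O=\emptyset$, this follows at once from the claim for $l-1$. If $S_l\subset O$, it follows from the claim for $l-1$, the previous paragraph, and the exact sequence
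\[
H_\bullet^{BM}(Z^{l-1}\cap O)\to H_\bullet^{BM}(Z^l\cap O)\to H_\bullet^{BM}(S_l).\qedhere
\]
\end{proof}

For example, let $X$ be a Schubert variety in a Kac--Moody flag variety. Direct images from Bott--Samelson varieties are adapted, because the fibres have affine pavings. Over a field, every indecomposable parity sheaf for the Bruhat stratification is a shift of a summand of such a direct image \cite[Section 4.1]{jmw}. So \eqref{eq:cup} is an isomorphism for any number of parity sheaves in any characteristic; for two factors, see \cite{ar}. Over $\bbZ$, Bott--Samelson varieties $Z_j\to X$ satisfy
\[
H^\bullet(Z_1\times_X\cdots\times_XZ_m;\bbZ)\cong H^\bullet(Z_1;\bbZ)\otimes_{H^\bullet(X;\bbZ)}\cdots\otimes_{H^\bullet(X;\bbZ)}H^\bullet(Z_m;\bbZ).
\]

\section{Examples}
\label{sec:examples}
Each example is a smooth projective threefold on which $\bbC^*$ acts with isolated fixed points. The cells are the attracting sets as $t\to0$.

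\begin{example}[The contraction hypothesis cannot be omitted]
Let $\bbP^6$ be the space of binary sextics $\sum a_i\xi^{6-i}\eta^i$. Let $X$ be the closure of the $\mathrm{PGL}_2$-orbit of $\xi\eta(\xi^4-\eta^4)$, whose roots are the vertices of an octahedron. By \cite{mu}, this is the smooth quintic del Pezzo threefold, and its other orbits are those of $\xi^5\eta$ and $\xi^6$.

Let $t$ multiply $a_i$ by $t^{-i}$. There are four cells $X_0,X_1,X_5,X_6$, indexed by the largest $i$ with $a_i\ne0$. The cell $X_0$ is a point, and $X_1=\{\xi^5(\eta+c\xi)\}$ is an affine line. The hyperplane section $\{a_6=0\}=X_5\cup X_1\cup X_0$ has pure dimension two, so it equals $\overline{X_5}$. The Whitney conditions need checking only for $X_5$ along $X_1$. They hold at a general point of $X_1$, and hence at every point, because the substitutions $\eta\mapsto\eta+c\xi$ preserve the cells and act transitively on $X_1$. So all the hypotheses of \cite{bapat} hold, apart from the contraction hypothesis.

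Let $x=[\xi^5\eta]$. The set $X_5\cap X_x^-$ consists of the sextics in $X$ with simple roots at both $0$ and $\infty$. These lie in the open orbit. Their $\bbC^*$-orbits correspond to ordered pairs of distinct vertices of the octahedron, up to rotation. There are two such classes, the adjacent pairs and the opposite pairs. Both $\bbC^*$-orbits are closed in $X_5\cap X_x^-$, since this set contains no fixed point. So $X_5\cap X_x^-$ is disconnected.

By Corollary \ref{cor:actions}(ii), conditions (a)--(f) fail. By Theorems \ref{thm:cells}(ii) and \ref{thm:equivariant}, some map \eqref{eq:ext} is not injective, and the equivariant statement fails as well.
\end{example}

\begin{example}[The contraction hypothesis is not necessary]
For $\epsilon\in\{0,1\}$, consider
\[
X=\{x_0^2y_0+(x_1^2+\epsilon x_0x_2)y_1+x_2^2y_2=0\}\subset\bbP^2\times\bbP^2.
\]
This is a $\bbP^1$-bundle over the first factor. Let $\bbC^*$ act with weights $(0,1,2)$ on $x$ and $(4,2,0)$ on $y$. The fixed points are the six pairs $(e_i,e_j)$ of distinct coordinate points. The cell closures are $X$, the smooth surface $\{x_0=0\}$, the surface $S=\{y_2=0\}$, the lines $\{x=e_2\}$ and $\{x_0=0,\ y=e_0\}$, and the point $(e_2,e_0)$. Each is a union of cells.

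Suppose that $\epsilon=1$. Then $S$ is singular only at $(e_2,e_0)$, where its equation $x_0^2+y_1(x_1^2+x_0)=0$ defines a quotient singularity of type $A_3$. So the cells form a Whitney stratification, and each $\ic_w$ is the constant sheaf on its support. Thus (d) holds, and with it (a)--(f). On the other hand, any torus of automorphisms containing the given $\bbC^*$ acts diagonally on the coordinates $x_i$ and $y_j$, since these are bases of sections of the two line bundles and have distinct weights. The equation then forces this torus to act through the given $\bbC^*$. So no torus satisfies the contraction hypothesis.

The case $\epsilon=0$ shows that the word ``stratification'' must mean more than that closures are unions of cells. Here the torus acting by $(t_ix_i,t_i^{-2}y_i)$ satisfies the contraction hypothesis. The normalization $\nu\colon\widetilde S\to S$ is the blow-up of $\bbP^2$ at $e_2$. It is an isomorphism away from the line $\{x=e_2\}$, which the exceptional curve covers twice. So $\widetilde S\times_S\widetilde S$ is the union of $\widetilde S$ and a rational curve meeting it in two points. Hence $\ic_S=\nu_*\bbQ$ has only even cohomology, while $H^1(\ic_S\otimes\ic_S)\ne0$, and \eqref{eq:cup} is not surjective. See \cite{gl} for a study of the weaker condition on cell closures.
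\end{example}

\begin{example}[The sheaves $\bbQ_{Y_n}$ are needed in Theorem \ref{thm:cells}(i)]
Let $\bbC^*$ act on $\bbP^2$ with three fixed points, and with cell closures $\{p_0\}\subset\ell_0\subset\bbP^2$. Let $X$ be the Bott--Samelson variety of triples $(\ell',p,\ell)$, where $\ell'$ is a line through $p_0$, $p$ is a point of $\ell'$, and $\ell$ is a line through $p$. Put
\[
S_1=\{\ell'=\ell_0\},\quad S_2=\{p=p_0\},\quad S_3=\{\ell=\ell'\},\quad C=\{p=p_0,\ \ell=\ell_0\}.
\]
The eight cell closures are $X$, the three $S_i$, the curves $S_1\cap S_2$, $S_1\cap S_3$ and $C$, and their common point. The curve $S_2\cap S_3$ is the diagonal of $S_2\cong\bbP^1\times\bbP^1$, which is not a union of cells. So the cells do not form a stratification.

These nine subvarieties are smooth, their homology injects into $H_\bullet(X)$, and the collection is closed under intersection. So \eqref{eq:cup} is an isomorphism for all tuples of their constant sheaves, provided that $H_\bullet(Y)\cap H_\bullet(Y')=H_\bullet(Y\cap Y')$ for any two of them. In degree four this holds because the classes $[S_i]$ are independent. In degree two, use as coordinates the degrees $(a,b,c)$ of the three projections. Then $H_2(S_1)$, $H_2(S_2)$ and $H_2(S_3)$ are the planes $a=0$, $b=0$ and $a=c$. The curves $S_i\cap S_j$ span their pairwise intersections, and $[C]=(1,0,0)$ lies only in the second plane. The required equalities follow.

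Thus the isomorphism for the complexes $\ic_w$ alone does not force a paving to be a stratification. We do not classify the non-stratified pavings for which it holds.
\end{example}

\begin{thebibliography}{BGS96}

\bibitem[AR15]{ar} P.~N. Achar and L.~Rider, \emph{Parity sheaves on the affine Grassmannian and the Mirkovi\'c--Vilonen conjecture}, Acta Math. \textbf{215} (2015), 183--216.

\bibitem[Bap13]{bapat} A.~Bapat, \emph{Torus actions and tensor products of intersection cohomology}, arXiv:1309.0859.

\bibitem[BB73]{bb} A.~Bia\l{}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[BB76]{bb2} A.~Bia\l{}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{24} (1976), 667--674.

\bibitem[BGS96]{bgs} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

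\bibitem[BY13]{by} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013), 1--98.

\bibitem[FW14]{fw} P.~Fiebig and G.~Williamson, \emph{Parity sheaves, moment graphs and the $p$-smooth locus of Schubert varieties}, Ann. Inst. Fourier \textbf{64} (2014), 489--536.

\bibitem[Gin91]{ginsburg} V.~Ginsburg, \emph{Perverse sheaves and $\bbC^*$-actions}, J. Amer. Math. Soc. \textbf{4} (1991), 483--490.

\bibitem[Gin25]{ginzburg25} V.~Ginzburg, \emph{Pointwise purity, derived Satake, and symplectic duality}, arXiv:2508.15958.

\bibitem[GL26]{gl} T.~Gonzales and C.~Lowen, \emph{Structural properties of Bia\l{}ynicki-Birula decompositions}, arXiv:2604.27634.

\bibitem[GM88]{gm} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[JMW14]{jmw} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

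\bibitem[MO04]{mo} V.~Mazorchuk and S.~Ovsienko, \emph{Finitistic dimension of properly stratified algebras}, Adv. Math. \textbf{186} (2004), 251--265.

\bibitem[MU83]{mu} S.~Mukai and H.~Umemura, \emph{Minimal rational threefolds}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math., vol. 1016, Springer, 1983, 490--518.

\bibitem[Sai90]{saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Soe90]{soergel} W.~Soergel, \emph{Kategorie $\mathcal{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem[Spr84]{springer} T.~A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\end{thebibliography}

\end{document}
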